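\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\Ha}{\mathcal H}
\newcommand{\F}{\mathscr F}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\nl}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Thickness quantization and terrace formation\\ in diblock copolymer films with a free surface}
\author{Claude}
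\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the global minimizers of the sharp-interface Ohta--Kawasaki energy for a film of symmetric diblock copolymer that wets a flat substrate and has a selective free surface, in dimensions two and three. If the mean thickness is commensurate with the lamellar spacing, the only minimizer is a flat stack of lamellae. If it is not, we prove that on large substrates minimizers break up into terraces. Each terrace is a flat stack with an integer number of layers, whose parity is dictated by the substrate, and the steps between terraces cost an energy of the order of a line tension. No ansatz, height bound or smallness of the nonlocal term is assumed. A weak gravitational term selects exactly two consecutive heights.
\end{abstract}

\section{Introduction}

The purpose of this paper is to show that terraces occur in the ground states of the model for free-surface films introduced by Bonacini and Cristoferi \cite{BC}. In this model two phases of given volume fill the subgraph of an unknown function over a flat substrate. The energy consists of the weighted areas of all the interfaces and of a long-range interaction.

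In \cite{BC} the energy is relaxed, minimizers are shown to exist, and their partial regularity is proved in the plane. What minimizers look like is left open, and the study of lamellar states with terraces and of their stability is proposed there as an ambitious goal. Terraces are indeed the characteristic feature of these films in experiments. We prove that they are forced by global minimality, in the plane and in the physical dimension three.

\subsection{The model}
Let $n\in\{2,3\}$ and $\T_L:=\R^{n-1}/L\Z^{n-1}$. A configuration is a function $u$ on $\T_L\times(0,\infty)$ with values $1,-1,0$ on the phases $A_u$, $B_u$ and on the void $V_u$. The film $\Omega_u:=A_u\cup B_u$ is the subgraph of a function $h_u$. The energy is
\begin{equation}\label{energy}
\begin{split}
\F(u):={}&\sigma_A\Ha^{n-1}(\Gamma^A)+\sigma_B\Ha^{n-1}(\Gamma^B)+\sigma_{AB}\Ha^{n-1}(\Gamma^{AB})\\
&+\sigma_{AS}|S^A|+\sigma_{BS}|S^B|+\sigma_S|S^V|+\gamma\nl(u).
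\end{split}
\end{equation}
Here $\Gamma^A,\Gamma^B$ are the two parts of the free surface, $\Gamma^{AB}$ is the internal interface, and $S^A,S^B,S^V$ are the parts of the substrate in contact with each region. The term $\nl(u)=\int|\nabla\phi|^2$, with $-\Delta\phi=u$ and Neumann condition on the substrate, is the interaction of \cite[Example~2.3]{BC}. Precise definitions are in Section~\ref{sec:model}. For a symmetric copolymer of mean thickness $H>0$, the problem is
\begin{equation}\label{min}
\min\bigl\{\F(u):\ |A_u|=|B_u|=\tfrac12HL^{n-1}\bigr\}.
\end{equation}

All coefficients are positive. We take them to be already relaxed in the sense of \cite[Theorem~3.1]{BC}, which means that
\begin{equation}\tag{H0}\label{H0}
\begin{gathered}
|\sigma_A-\sigma_B|\le\sigma_{AB}\le\sigma_A+\sigma_B,\qquad |\sigma_{AS}-\sigma_{BS}|\le\sigma_{AB},\\
\sigma_S\le\min\{\sigma_A+\sigma_{AS},\sigma_B+\sigma_{BS}\}.
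\end{gathered}
\end{equation}
With $\sigma_*:=\min\{\sigma_{AS},\sigma_{BS}\}$, our two assumptions are that the free surface prefers the phase $A$ and that the film wets the substrate:
\begin{gather}
\sigma_B>\sigma_{AB},\qquad \sigma_B-\sigma_A>\tfrac34\sigma_{AB},\tag{H1}\label{H1}\\
\sigma_S\ge\sigma_A+\sigma_*.\tag{H2}\label{H2}
\end{gather}
Both survive relaxation, so \eqref{H0} is not a restriction. Conditions \eqref{H0}--\eqref{H2} are in force throughout the paper.

Let $\delta:=(3\sigma_{AB}/4\gamma)^{1/3}$, so that $4\delta$ is the optimal lamellar period, and let $\beta$ be the characteristic function of $(1,3)+4\Z$. For an integer $k\ge0$, the \emph{flat stack of $k$ monolayers} is
\[
U_k(x_n):=\bigl(1-2\beta(x_n/\delta-2k)\bigr)\one_{(0,2k\delta)}(x_n).
\]
Read from the top, it is the sequence $AB\,BA\,AB\dots$ of $2k$ layers of thickness $\delta$. The set $\K$ of \emph{admissible layer numbers} consists of
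\begin{itemize}
\item the even integers $k\ge2$, if $\sigma_{AS}\le\sigma_{BS}$;
\item the odd integers $k\ge1$, if $\sigma_{BS}\le\sigma_{AS}$;
\item $k=0$, if $\sigma_S=\sigma_A+\sigma_*$ (which is automatic when $\sigma_{AS}\le\sigma_{BS}$).
\end{itemize}
Finally, the \emph{excess} of a configuration is
\[
\E(u):=\F(u)-\gamma\delta^2|\Omega_u|-(\sigma_A+\sigma_*)L^{n-1}.
\]
It differs from $\F$ by a constant in problem \eqref{min}.

\subsection{Main results}
We first identify the ground states at commensurate thickness.

\begin{theorem}[Flat films]\label{thm:flat}
For every $L>0$ and every configuration $u$ one has $\E(u)\ge0$, with equality if and only if $u=U_k(x_n)$ for some $k\in\K$. In particular, if $H=2k\delta$ with $k\in\K$, then $U_k$ is the unique solution of \eqref{min}.
\end{theorem}

The main result of the paper describes what happens at the other thicknesses.

\begin{theorem}[Terraces]\label{thm:main}
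Let $n\in\{2,3\}$, $H>2\delta\min\K$ and $H\notin2\delta\K$. Let $L_j\to\infty$ and let $u_j$ solve \eqref{min} with $L=L_j$. Then the following hold.
\begin{enumerate}
\item \emph{(Line tension)} There are $c,C>0$, depending only on $H$ and on the coefficients, such that $cL_j^{n-2}\le\E(u_j)\le CL_j^{n-2}$ for large $j$.
\item \emph{(Quantization)} There is a function $k:\T_1\to\K$ such that, along a subsequence,
\begin{equation}\label{conv}
\int_{\T_1}\int_0^\infty\bigl|u_j(L_jx',t)-U_{k(x')}(t)\bigr|\de t\de x'\to0 .
\end{equation}
In particular $h_{u_j}(L_j\,\cdot)\to2\delta k$ in $L^1(\T_1)$.
\item \emph{(Terraces)} Every terrace $\{k=i\}$, $i\in\K$, has finite perimeter. Moreover $2\delta\int_{\T_1}k=H$, so that at least two terraces have positive area.
\item \emph{(Planar case)} If $n=2$, the functions $h_{u_j}$ are uniformly bounded and $k$ has finitely many jumps.
\end{enumerate}
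Statements 2--4 hold for every sequence with mean thickness $H$ and $\E(u_j)=O(L_j^{n-2})$.
\end{theorem}

All the stacks $U_k$, $k\in\K$, have zero excess, so the choice among them is sensitive to small effects. Gravity is one such effect.

\begin{corollary}[Islands and holes]\label{cor:gravity}
Let $k_-<k_+$ be consecutive elements of $\K$, set $H_\pm:=2\delta k_\pm$, and let $H_-<H<H_+$. Assume that $g_j\to0$ and $g_jL_j\to\infty$. If $u_j$ minimizes $\F(u)+g_j\int_{\Omega_u}x_n\de x$ under the constraints in \eqref{min} with $L=L_j$, then
\[
\frac1{L_j^{n-1}}\int_{\T_{L_j}}\min_\pm\|u_j(x',\cdot)-U_{k_\pm}\|_{L^1(0,\infty)}\de x'\to0 .
\]
Hence only two heights survive, and the upper one covers the fraction $(H-H_-)/(H_+-H_-)$ of the substrate in the limit.
\end{corollary}

We now outline the proofs. The starting point is Reggiani's comparison \cite{Reg} of the Coulomb kernel with a truncated one, which is sharp for lamellae filling a box. It loses a surface term at a free boundary, and this term is as large as the effects we want to detect. We recover it by completing a square that involves the film as well: a stack satisfies
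\[
\one_{\Omega}=2\cos\bigl(\delta\sqrt{-\Delta}\bigr)\one_B
\]
up to and across its free surface. Together with a count of the intersections of the interfaces with lines, this shows that $\E$ controls a nonnegative \emph{defect measure} (Section~\ref{sec:lower}). A vertical column that carries little defect is locally lamellar, with errors bounded by the square root of the defect (Section~\ref{sec:rigidity}). This gives quantization wherever the height is bounded.

The main difficulty is that the height is not known to be bounded. The film could be flat on most of the substrate and store its surplus in one tall mound, and then there would be no terraces. In dimension three this scenario is critical. A column of height $T$ can absorb a mismatch of one layer at an elastic cost $1/T$. Balancing this against surface tension only shows that a mound of height $T$ and radius $r$ costs $r\sqrt T$. If it holds a volume $r^2T\sim L^2$, this is of order $L$, like the energy of the terraces.

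We improve this bound in Section~\ref{sec:terraces}. We attach to every column with small defect an integer, the number of its layers, which can change only across a defect of unit size. A Gronwall estimate for the tilt of the layers shows that this integer determines the height up to $T^{1/4}$, even when the defect exceeds $1/T$ by a factor $(\log T)^{3/2}$. This gain is enough to exclude mounds.

\subsection{Thin films of diblock copolymers}
Annealed films of symmetric copolymers are observed to have quantized thickness, and to develop islands or holes when the initial thickness is incommensurate \cite{CAR}. The steps are one period high on a selective substrate. They are half a period high when exactly one of the two boundaries is neutral \cite{Kim}. The set $\K$ reproduces these rules, together with the parity rule recalled in \cite[Section~1.3]{BC}. The theoretical literature compares candidate morphologies, largely numerically; see \cite{Mat,SMDM}.

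The energy goes back to Ohta and Kawasaki \cite{OK}, and to Choksi and Ren \cite{CR} in the presence of a third, neutral phase. On a fixed domain, uniform distribution of the energy is proved in \cite{ACO}, local minimality of lamellae in \cite{AFM}, and global minimality in thin rectangles in \cite{MS}. The closest result to ours is that of Reggiani \cite{Reg}. For equal volumes and dimensions $2$ to $7$, he bounds the energy on a torus or a cube from below by that of optimal stripes. This identifies the minimizers when the domain is commensurate with the stripes. With a free boundary, van Gennip and Peletier \cite{vGP} characterized one-dimensional minimizers as concatenations of monolayers, and obtained non-matching energy bounds in higher dimensions. We know of no earlier proof of thickness quantization or of terrace formation for this energy.

From \cite{Reg} we take the truncated kernel, its combination with the translation inequality in $BV$, and the even reflection. The qualitative flatness in Lemma~\ref{lem:liouville} corresponds to the rigidity lemma there. Integral geometry was applied to isotropic stripe formation by Daneri and Runa \cite{DR}. The idea that near monotonicity along lines gives quantitative flatness appears in Cinti, Serra and Valdinoci \cite{CSV}. The compactness argument at bounded heights is that of Modica and Mortola \cite{MM}.

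\subsection{Remarks}
Some selectivity of the free surface is necessary. Let $\sigma_{AS}=\sigma_{BS}$ and $L\in4\delta\mathbb N$. For a flat film of thickness $H$ made of \emph{vertical} lamellae of period $4\delta$, a Fourier expansion gives
\[
\frac{\E}{L^{n-1}}=\frac{\sigma_B-\sigma_A}2-\frac{24\,\sigma_{AB}}{\pi^5}\sum_{i\ge1\text{ odd}}\frac{1-e^{-\pi iH/\delta}}{i^5}.
\]
This is negative if $\sigma_B-\sigma_A<0.15\,\sigma_{AB}$ and $H\ge2\delta$. We do not claim that the constant $\frac34$ in \eqref{H1} is optimal. Wetting is necessary as well: if \eqref{H2} fails, a tall stack on part of the substrate has negative excess for large $L$.

We treat only the symmetric composition. Without gravity we do not determine which elements of $\K$ occur in Theorem~\ref{thm:main}. Neither do we determine the shape of the terraces or the profile of a step.

\medskip\noindent\textbf{Structure of the paper.}
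Section~\ref{sec:model} fixes the setting. In Section~\ref{sec:lower} we prove the lower bound and discuss existence. Section~\ref{sec:rigidity} contains the rigidity estimates and the proof of Theorem~\ref{thm:flat}. In Section~\ref{sec:terraces} we exclude mounds and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:gravity}.

\section{The model}\label{sec:model}

\subsection{Admissible configurations}
We write $x=(x',x_n)$ and identify functions on $\T_L$ with periodic functions. Balls in $\R^n$ and $\R^{n-1}$ are denoted by $B_r(x)$ and $B'_r(x')$. We refer to \cite{AFP} for sets of finite perimeter.

\begin{definition}
The class $\X_L$ consists of the functions $u=\one_{A_u}-\one_{B_u}$, where $A_u,B_u\subset\T_L\times(0,\infty)$ are disjoint sets of finite perimeter whose union is $\Omega_u=\{0<x_n<h_u(x')\}$ for some nonnegative $h_u\in BV(\T_L)$.
\end{definition}

In the open half-space we set $\Gamma^A:=\partial^*A_u\cap\partial^*V_u$, $\Gamma^B:=\partial^*B_u\cap\partial^*V_u$, $\Gamma^{AB}:=\partial^*A_u\cap\partial^*B_u$ and $\Gamma:=\Gamma^A\cup\Gamma^B$. The sets $S^A,S^B,S^V\subset\T_L$ are those where the trace of $u$ equals $1,-1,0$, so that $S^V=\{h_u=0\}$ up to a null set. The outer normal $\nu=(\nu',\nu_n)$ of $\Omega_u$ has $\nu_n\ge0$ on $\Gamma$, and for Borel sets $O\subset\T_L$
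\begin{equation}\label{graph}
\int_{\Gamma\cap(O\times\R)}\nu_n\de\Ha^{n-1}=|O\cap\{h_u>0\}|,\qquad
\int_{\Gamma\cap(O\times\R)}|\nu'|\de\Ha^{n-1}=|Dh_u|(O).
\end{equation}
The nonlocal term is
\[
\nl(u):=\inf\Bigl\{\int|E|^2:\ E\in L^2,\ \int E\cdot\nabla\zeta=\int u\zeta\ \text{ for all }\zeta\in C^\infty_c(\T_L\times[0,\infty))\Bigr\}.
\]
If it is finite, then testing with cut-off functions of $x_n$ gives $|A_u|=|B_u|$, and the optimal field is $\nabla\phi$. We consider only such configurations.

\subsection{Normalization and reflection}
Dividing lengths by $\delta$ and the energy by $\gamma\delta^{n+2}$, we assume that
\[
\delta=\gamma=1,\qquad\sigma_{AB}=\tfrac43 .
\]
A planar configuration, extended constantly in a second horizontal variable, becomes a three-dimensional one, and its energy and excess are multiplied by $L$. \emph{We therefore take $n=3$ from now on.} Unless stated otherwise, constants depend only on the coefficients.

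We write $h=h_u$ and denote by $b$ and $w$ the even extensions in $x_3$ of $\one_{B_u}$ and $\one_{\Omega_u}$. Thus $w=\one_{\{|x_3|<h\}}$, and the even extension of $u$ is $w-2b$. On $\T_L\times\R$ we let
\[
\|f\|_{-1}^2:=\int\frac{|\hat f(\xi)|^2}{|\xi|^2}=\min\Bigl\{\int|W|^2:\ \operatorname{div}W=f\Bigr\},
\]
where the first integral is taken with respect to the Plancherel measure. By reflection, $2\nl(u)=\|w-2b\|_{-1}^2$.

Let $P$ be the Fourier multiplier $\cos|\xi|$. By Kirchhoff's formula,
\begin{equation}\label{kirch}
P\zeta(x)=\frac1{4\pi}\int_{\mathbb S^2}\bigl(\zeta(x+\omega)+\omega\cdot\nabla\zeta(x+\omega)\bigr)\de\omega .
\end{equation}
Hence $P$ acts on all distributions and has range of interaction one. For a unit vector $\omega$, it maps $\varphi(x\cdot\omega)$ to $\frac12\bigl(\varphi(x\cdot\omega+1)+\varphi(x\cdot\omega-1)\bigr)$.

\subsection{Sections by lines}
Let $\lambda$ be the invariant measure on oriented lines $\ell\subset\R^3$, given by $\de\omega/4\pi$ on the direction $\omega$ times area on $\omega^\perp$. Lines in $\T_L\times\R$ are parametrized by $\omega$ and by the point $x'\in\T_L$ where they cross $\{x_3=0\}$. In these coordinates $\de\lambda=|\omega_3|\de x'\de\omega/4\pi$. Crofton's formula reads $\int\#(\ell\cap\Sigma)\de\lambda=\frac12\Ha^2(\Sigma)$ for rectifiable $\Sigma$.

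By \cite[Theorem~3.108]{AFP}, for a.e.\ line the restrictions $b_\ell,w_\ell$ of the precise representatives are characteristic functions of finite unions of bounded intervals. Their jumps occur at the intersections with the reduced boundaries, with the corresponding one-sided values. We call \emph{chord} a bounded interval between two consecutive jumps of $b_\ell$. It is a \emph{$B$-chord} if $b_\ell=1$ on it.

\section{The lower bound and existence of minimizers}\label{sec:lower}

\subsection{The defect measure}
Set $f:=w-2Pb$ and
\begin{align*}
X&:=\int_\Gamma(1-\nu_3)\de\Ha^2=\Ha^2(\Gamma)-|\{h>0\}|,\\
y&:=(\sigma_{AS}-\sigma_*)\one_{S^A}+(\sigma_{BS}-\sigma_*)\one_{S^B}+(\sigma_S-\sigma_A-\sigma_*)\one_{S^V}\ge0,\\
\psi(a)&:=2\int_0^2t(t-a)_+\de t=\tfrac13(2-a)_+^2(4+a).
\end{align*}
Let $W$ be the optimal field in $\|f\|_{-1}$. The \emph{defect measure} $\mu$ of $u$ is the periodic measure on $\R^3$ given by the sum of:
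\begin{itemize}
\item $|W|^2\de x$;
\item the measure $O\mapsto\int\sum_I\psi(|I|)\de\lambda$, the sum running over the chords with midpoint in $O$;
\item $(1-|\nu_3|)\Ha^2$ restricted to $\Gamma$ and to its mirror image;
\item $y\,\Ha^2$ restricted to $\{x_3=0\}$.
\end{itemize}

\begin{proposition}\label{prop:lower}
For every $u\in\X_L$ with finite energy, $\|f\|_{-1}$ is finite and $\mu(\T_L\times\R)\le C\E(u)$.
\end{proposition}

\begin{proof}
\step{Step 1: completing the square.} For every $\xi$,
\[
|\hat w-2\hat b|^2=|\hat f|^2+2(1-\cos2|\xi|)\,|\hat b|^2-4(1-\cos|\xi|)\operatorname{Re}\bigl(\hat w\,\overline{\hat b}\bigr).
\]
The kernel $G_r(z):=\one_{\{|z|<r\}}/(4\pi|z|)$ has integral $r^2/2$ and Fourier transform $(1-\cos r|\xi|)/|\xi|^2$. Therefore
\[
2\nl(u)=\|f\|_{-1}^2+2\langle b,G_2*b\rangle-4\langle w,G_1*b\rangle .
\]
Since $b$ takes the values $0$ and $1$,
\[
2\langle b,G_2*b\rangle=4\int b-\int G_2(z)\|b(\cdot+z)-b\|_{L^1}\de z .
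\]
Moreover $\langle 1,G_1*b\rangle=\frac12\int b$ and $\int b=2|B_u|=|\Omega_u|$. Define
\[
\D_1:=\tfrac43|Db|(\T_L\times\R)-\int G_2(z)\|b(\cdot+z)-b\|_{L^1}\de z,\qquad
\D_2:=4\langle1-w,G_1*b\rangle .
\]
As $|Db|(\T_L\times\R)=2\Ha^2(\Gamma^{AB}\cup\Gamma^B)$, we obtain
\[
\nl(u)+\sigma_{AB}\Ha^2(\Gamma^{AB}\cup\Gamma^B)=|\Omega_u|+\tfrac12\bigl(\|f\|_{-1}^2+\D_1+\D_2\bigr).
\]
Inserting this in \eqref{energy} and setting $\chi:=\sigma_A+\sigma_{AB}-\sigma_B$ gives the identity
\begin{equation}\label{identity}
\E(u)=\tfrac12\bigl(\|f\|_{-1}^2+\D_1+\D_2\bigr)+\sigma_AX+\int_{\T_L}y\de x'-\chi\,\Ha^2(\Gamma^B).
\end{equation}
By \eqref{H0} and \eqref{H1}, $0\le\chi<\min\{\sigma_A,\frac13\}$.

\step{Step 2: the defects along lines.} Let $J_\ell$ be the number of jumps of $b_\ell$. Polar coordinates and Crofton's formula give
\begin{align*}
\D_1&=\int\!\!\int_0^2t\bigl(tJ_\ell-\|b_\ell(\cdot+t)-b_\ell\|_{L^1(\R)}\bigr)\de t\de\lambda,\\
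\D_2&=2\int\!\!\iint_{|s-s'|<1}|s-s'|\,b_\ell(s)\bigl(1-w_\ell(s')\bigr)\de s\de s'\de\lambda .
\end{align*}
We have $\|b_\ell(\cdot+t)-b_\ell\|_{L^1}\le\sum2\min\{t,|I|\}$, the sum running over the $B$-chords. Thus the contribution of $\ell$ to $\D_1$ is at least $\sum\psi(|I|)$ over the $B$-chords. The same argument applied to $1-b_\ell$, whose two unbounded intervals contribute $t$ each, gives the same bound for the other chords. In particular $\D_1\ge0$, and the second part of $\mu$ has mass at most $2\D_1$.

\step{Step 3: contact of $B$ with the void.} We claim that
\begin{equation}\label{contact}
\Ha^2(\Gamma^B)\le X+\tfrac32(\D_1+\D_2).
\end{equation}
The left-hand side is the integral of the number of intersections of $\ell$ with $\Gamma^B$ and its mirror image. Each of them is a jump of $w_\ell$. Call a jump of $w_\ell$ \emph{extreme} if it is the first or the last one.

The total number of jumps of $w_\ell$ has integral $\Ha^2(\Gamma)$. Almost every line through $\{h>0\}\times\{0\}$ has two extreme jumps, and these lines have measure $\frac12|\{h>0\}|$. Hence the number of non-extreme jumps has integral at most $X$.

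An extreme jump on $\Gamma^B$ or its mirror image separates a $B$-chord $I$ from a half-line of void. If $|I|\ge1$, it contributes $2\int_0^1t^2\de t=\frac23$ to the integrand of $\D_2$, and the contributions of the two extreme jumps add up. If $|I|<1$, the chord contributes at least $\psi(1)=\frac53\ge2\cdot\frac23$ to the integrand of $\D_1$, which is enough for both of its endpoints. This proves \eqref{contact}.

By \eqref{identity} and \eqref{contact},
\[
\E(u)\ge\tfrac12\|f\|_{-1}^2+\tfrac{1-3\chi}2(\D_1+\D_2)+(\sigma_A-\chi)X+\int_{\T_L}y\de x',
\]
and the conclusion follows.
\end{proof}

\subsection{Existence and the upper bound}

\begin{proposition}\label{prop:upper}
Problem \eqref{min} has a solution, and so does the problem in Corollary~\ref{cor:gravity}. Moreover, $\E(U_k)=0$ for $k\in\K$. If $k_-<k_+$ belong to $\K$ and $2k_-<H<2k_+$, there is $u_*\in\X_L$ with mean thickness $H$ such that $h_{u_*}$ takes only the values $2k_\pm$ and $\E(u_*)\le Ck_+L$.
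\end{proposition}

\begin{proof}
Along a minimizing sequence the profiles are bounded in $BV(\T_L)$ and the phases have bounded perimeter. Hence a subsequence converges in $L^1(\T_L\times(0,\infty))$. By \cite[Theorem~3.1]{BC}, applied with no volume term, condition \eqref{H0} makes the surface part of $\F$ its own lower semicontinuous envelope under the volume constraints. The term $\nl$ is lower semicontinuous by weak compactness of the fields, and the gravitational term by Fatou's lemma.

For $U_k$ the optimal field is $-e_3\int_0^{x_3}U_k$. Per unit area each monolayer has volume $2$, interfacial energy $\frac43$ and nonlocal energy $\frac23$. For $k\in\K$ the two boundaries contribute $\sigma_A+\sigma_*$. Thus $\E(U_k)=0$.

Let $u_*$ be $U_{k_+}$ for $0<x_1<aL$ and $U_{k_-}$ for $aL<x_1<L$, with $a\in(0,1)$ fixed by the volume. The two vertical fields combine into an admissible field for $u_*$. The only additional cost is that of interfaces contained in two vertical walls of area $2k_+L$ each.
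\end{proof}

\section{Rigidity of columns with small defect}\label{sec:rigidity}

For $x'\in\R^2$ we define the defect of a column and the averaged height by
\[
m_R(x'):=\mu\bigl(B'_R(x')\times\R\bigr),\qquad \bar h(x'):=\frac1\pi\int_{B'_1(x')}h .
\]
By Proposition~\ref{prop:lower},
\begin{equation}\label{mint}
\int_{\T_L}m_R\de x'\le CR^2\E(u).
\end{equation}
Since $|\nu'|^2=(1-\nu_3)(1+\nu_3)$, \eqref{graph} and the Cauchy--Schwarz inequality give $|Dh|(B'_R(x'))\le C_R(\sqrt{m_R}+m_R)(x')$. Consequently
\begin{align}
\|h-\bar h(x')\|_{L^1(B_R'(x'))}&\le C_R(\sqrt{m_R}+m_R)(x')&&\text{for }R\ge1,\label{poinc}\\
|\bar h(z')-\bar h(x')|&\le C|z'-x'|\,(\sqrt{m_2}+m_2)(x')&&\text{for }|z'-x'|\le1.\label{lip}
\end{align}
In particular $\bar h$ is Lipschitz continuous. We denote by $\A$ the set of affine functions $\theta:\R^3\to\R$ with $|\nabla\theta|=1$. The functions $\beta\circ\theta$, $\theta\in\A$, are the perfect lamellar patterns.

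\subsection{Qualitative rigidity}
For $q\in\R^3$ and $r>0$ let
\[
\tau(q,r):=\bigl|\bigl\{(x,z)\in B_r(q)^2:\ b(x)=b(z)\ne b(\tfrac{x+z}2)\bigr\}\bigr| .
\]

\begin{lemma}\label{lem:chords}
Let $0<r<1$ and $c\in\{0,1\}$, and write $B_s=B_s(q)$. Then:
\begin{enumerate}
\item[(a)] $\tau(q,r)\le C_r\mu(B_r)$ and $|Db|(B_r)\le C_r(1+\mu(B_r))$;
\item[(b)] $|Db|(B_{r/2})\le C_r\bigl(\mu(B_r)+\|b-c\|_{L^1(B_r)}\bigr)$;
\item[(c)] if $\|b-c\|_{L^1(B_r)}\le r^3/10$, then $\|b-c\|_{L^1(B_{r/2})}\le C_r\mu(B_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of chords contained in $B_r$ has $\lambda$-integral at most $\mu(B_r)/\psi(2r)$. The line through a.e.\ pair counted in $\tau$ contains such a chord, and the number of jumps of $b_\ell$ in $B_r$ exceeds the number of such chords by at most one. This gives (a).

A line with a jump in $B_{r/2}$ either contains a chord in $B_r$, or has only this jump in $B_r$. In the second case $b_\ell\ne c$ on a segment of length $r/2$ in $B_r$. This gives (b).

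For (c), note that for every $z\in B_{r/2}$ the points $x\in B_{r/2}(z)$ with $b(x)=b(2z-x)=c$ have measure at least $(\frac\pi6-\frac15)r^3$. Integrate over those $z$ with $b(z)\ne c$ and use (a).
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $w=\one_{\{a_-<x_3<a_+\}}$ with $-\infty\le a_-\le a_+\le\infty$, and let $b\le w$ be a characteristic function on $\R^3$. Assume that $w=2Pb$ and that $\tau(q,r)=0$ for all $q$ and all $r<1$. If $w\equiv1$, then $b=\beta\circ\theta$ for some $\theta\in\A$. If $a_\pm$ is finite, then $b=\beta(x_3-a_\pm)\,w$. If both are finite, then $a_+-a_-\in4\Z$.
\end{lemma}

\begin{proof}
Fix a ball of radius one, and let $O$ be the set of its points where $\{b=1\}$ has density one. If $x,z\in O$, every point close to $\frac{x+z}2$ is the midpoint of a set of positive measure of pairs in $\{b=1\}$. Hence $b=1$ a.e.\ near $\frac{x+z}2$. So $O$ is open (take $x=z$) and midpoint convex, and thus convex. The same holds for $\{b=0\}$.

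In every unit ball, $b$ is therefore constant or the characteristic function of a half-space. Its jump set is then a union of complete planes at mutual distance at least $2$. Thus $b=\varphi(x\cdot\omega)$ for a unit vector $\omega$, and the jumps of $\varphi$ are at least $2$ apart.

If $w\equiv1$, then $\varphi(t)+\varphi(t+2)=1$, and $\varphi$ is a translate of $\beta$. Let now $a_+$ be finite and $a_-<a_+$, the case $w\equiv0$ being trivial. Then $0\not\equiv b\le w$, so we may take $\omega=e_3$, and
\[
\varphi(t)+\varphi(t+2)=\one_{(a_-,a_+)}(t+1),\qquad\varphi(t)=0\ \text{ for }t>a_+ .
\]
Solving downwards gives $\varphi(t)=\beta(t-a_+)$ on $(a_--1,a_++1)$. If $a_-$ is finite, we get in the same way $\varphi(t)=\beta(t-a_-)$ on this interval. Two translates of $\beta$ that agree on an interval longer than $2$ coincide.
\end{proof}

\begin{proposition}\label{prop:soft}
For every $\e>0$ there are $R=R(\e)\ge30$ and $\eta=\eta(\e)>0$, independent of $L$ and $u$, such that the following hold whenever $m_R(x')\le\eta$.
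\begin{enumerate}
\item[(i)] If $|t|\le\bar h(x')-20$, there is $\theta\in\A$ with $\|b-\beta\circ\theta\|_{L^1(B_{20}(x',t))}\le\e$. If in addition $\pm t\ge\bar h(x')-30$, one can take $\theta=x_3\mp\bar h(x')$.
\item[(ii)] If $\bar h(x')\le1/\e$, there is $k\in\K$ with $|\bar h(x')-2k|\le\e$ and $\|u-U_k\|_{L^1(B_1'(x')\times(0,\infty))}\le\e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $R_j\to\infty$ and $\eta_j\to0$. Translate them so that $(x'_j,t_j)$ becomes the origin, where $t_j:=0$ in case (ii). By \eqref{poinc}, along a subsequence $w_j\to w=\one_{\{a_-<x_3<a_+\}}$ in $L^1_{\rm loc}$, with $a_\pm=\lim(\pm\bar h_j(x_j')-t_j)$. By Lemma~\ref{lem:chords}(a) we may assume that $b_j\to b$ in $L^1_{\rm loc}$, and $\tau$ vanishes for the limit. Since $W_j\to0$ in $L^2_{\rm loc}$, we have $w=2Pb$. Thus Lemma~\ref{lem:liouville} applies, and (i) holds for large $j$.

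In case (ii) the lemma gives $a_\pm=\pm2k$ with an integer $k\ge0$. Together with \eqref{poinc}, this yields $u_j\to U_k$ in $L^1(B_1'\times(0,\infty))$. It remains to show that $k\in\K$.

In $B_{1/2}(0)$ the limit $b$ is the constant $\beta(2k)$. By Lemma~\ref{lem:chords}(b) and the trace theorem, $\one_{S^B_j}\to\beta(2k)$ in $L^1(B'_{1/8})$. We also know that $y_j\to0$ in $L^1(B'_{1/8})$. If $k$ is odd, it follows that $\sigma_{BS}=\sigma_*$. If $k\ge2$ is even, then $|S_j^V\cap B'_{1/8}|\to0$ because $h_j\to2k$, and so $\sigma_{AS}=\sigma_*$. If $k=0$, then $\sigma_S=\sigma_A+\sigma_*$ or $\sigma_{AS}=\sigma_*$, and the second equality implies the first by \eqref{H0} and \eqref{H2}. In every case $k\in\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Proposition~\ref{prop:lower} gives $\E\ge0$, and Proposition~\ref{prop:upper} gives $\E(U_k)=0$ for $k\in\K$. If $\E(u)=0$, then $\mu=0$ and $h$ is constant. Proposition~\ref{prop:soft}(ii) then applies at every $x'$ and for every small $\e$, so that $u=U_k$ with $k\in\K$.
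\end{proof}

\subsection{Quantitative rigidity}
We fix a small $\e_0>0$, set $R_0:=R(\e_0)$ and $m:=m_{R_0}$, and then fix a small $\eta_0\le\eta(\e_0)$. They will be subject to finitely many smallness conditions. A point $x'$ is called \emph{tame} if $m(x')\le\eta_0$ and $\bar h(x')\ge30$. For $p\in\R^3$ let
\[
\kappa(p):=\mu(B_{20}(p))^{1/2}+\|1-w\|_{L^1(B_{20}(p))} .
\]
If $|j|\le\bar h(x')-20$, the void in $B_{20}(x',j)$ lies between the heights $h$ and $\bar h(x')$, or in the mirror image of that region. By bounded overlap and \eqref{poinc}, for tame $x'$ we have
\begin{equation}\label{kappa}
\sum_{j\in\Z,\ |j|\le\bar h(x')-20}\kappa(x',j)^2\le Cm(x').
\end{equation}
The constant does not depend on $\e_0$ or $\eta_0$, and the same is true in the next proposition.

\begin{proposition}\label{prop:quant}
Let $x'$ be tame and $p=(x',t)$ with $|t|\le\bar h(x')-20$. Then there is $\theta\in\A$ such that $\|b-\beta\circ\theta\|_{L^1(B_4(p))}\le C\kappa(p)$.
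\end{proposition}

\begin{proof}
Let $\theta^0$ be given by Proposition~\ref{prop:soft}(i). Set $\Pi_i:=\{\theta^0=2i+1\}$ for $i\in\Z$, and $\mu_0:=\mu(B_{20}(p))\le\eta_0$.

\step{Step 1: flatness of one interface.} Let $q\in\Pi_i\cap B_{18}(p)$. We show that in $L^1(B_{1/4}(q))$ the function $b$ is within $C\sqrt{\mu_0}$ of the characteristic function of a half-space.

In $B_{1/2}(q)$, the function $\beta\circ\theta^0$ is the characteristic function of a half-space. By averaging, we find a direction $\omega$ at an angle less than $1/100$ from its outer normal with the following property: the lines parallel to $\omega$ that contain a chord in $B_{1/2}(q)$ cover an area at most $C\mu_0$ of $\omega^\perp$. Use coordinates $(z,s)\in\omega^\perp\times\R$ centered at $q$, and let $Q:=\{|z|<\frac14,\ |s|<\frac14\}$. Lemma~\ref{lem:chords}(c), applied in balls of radius $1/50$, shows that $b=\one_{\{s<0\}}$ in $Q\cap\{|s|>\frac1{20}\}$ outside a set of volume $C\mu_0$.

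Hence, for all $z$ outside an exceptional set of area $C\mu_0$, we have
\[
b(z,s)=\one_{\{s<F(z)\}}\quad\text{for }|s|<\tfrac14,\qquad\text{with }|F(z)|\le\tfrac1{10}.
\]
Set $F:=0$ on the exceptional set, and define
\[
SF(z_1,z_2):=F(z_1)+F(z_2)-2F\bigl(\tfrac{z_1+z_2}2\bigr).
\]
Suppose that $z_1$, $z_2$ and their midpoint are not exceptional, and that $d:=SF(z_1,z_2)>0$. If $F(z_l)-\frac d4<s_l<F(z_l)$ for $l=1,2$, then the points $(z_l,s_l)$ lie in $Q\cap\{b=1\}$, while $b=0$ at their midpoint. The case $d<0$ is symmetric. Therefore
\[
\|SF\|_{L^2}^2\le16\,\tau(q,\tfrac12)+C\mu_0\le C\mu_0 .
\]
The average of $SF$ in $z_2$ equals $F$ plus a Hilbert--Schmidt operator applied to $F$. By the usual compactness argument, $\operatorname{dist}_{L^2}(F,\ker S)\le C\|SF\|_{L^2}$. The kernel of $S$ consists of the affine functions, as one sees by mollification. The claim follows.

\step{Step 2: approximation by planes.} Consider the planes $\Pi_i$ at distance at most $17$ from $p$. For $q,q'\in\Pi_i\cap B_{18}(p)$ with $|q-q'|\le\frac18$, the half-spaces of Step~1 are within $C\sqrt{\mu_0}$ of each other in $L^1(B_{1/8}(q))$. Both are close to the half-space bounded by $\Pi_i$, so their parameters differ by at most $C\sqrt{\mu_0}$.

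Using chains of bounded length, we obtain one function $\theta_i\in\A$ for each plane. It is within $C(\e_0+\sqrt{\eta_0})$ of $\theta^0-2i-1$ on $B_{20}(p)$, and $b$ is within $C\sqrt{\mu_0}$ of $\one_{\{(-1)^i\theta_i>0\}}$ in $L^1$ of the $\frac14$-neighbourhood of $\Pi_i\cap B_{18}(p)$. Away from the planes we use Lemma~\ref{lem:chords}(c). Altogether, for a constant $c_0\in\{0,1\}$,
\begin{equation}\label{bprime}
\|b-b'\|_{L^1(B_{15}(p))}\le C\sqrt{\mu_0},\qquad b':=c_0+\sum_i(-1)^i\one_{\{\theta_i>0\}} .
\end{equation}

\step{Step 3: the spacing.} We have $2Pb'-1=2P(b'-b)-\operatorname{div}W+(w-1)$. By \eqref{kirch} and \eqref{bprime},
\begin{equation}\label{test}
\Bigl|\int(2Pb'-1)\zeta\Bigr|\le C\kappa(p)\|\zeta\|_{C^1}\qquad\text{for }\zeta\in C_c^\infty(B_{14}(p)).
\end{equation}
Consider a plane $\{\theta^0=2i+2\}$ at distance at most $12$ from $p$, and let $q$ be its point closest to $p$. Since $2P\one_{\{\theta_i>0\}}=\one_{\{\theta_i>1\}}+\one_{\{\theta_i>-1\}}$ and $2P(\beta\circ\theta^0)=1$, we have in $B_{1/2}(q)$
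\[
2Pb'-1=(-1)^i\bigl(\one_{\{\theta_i>1\}}-\one_{\{\theta_{i+1}>-1\}}\bigr).
\]
The planes $\{\theta_i=1\}$ and $\{\theta_{i+1}=-1\}$ are the graphs over $\{\theta^0=2i+2\}$ of two small affine functions $F_1,F_2$ of the tangential variable $z=(z_1,z_2)$.

Take in \eqref{test} a product $\zeta=\zeta_1(z)\zeta_2(\theta^0-2i-2)$ supported in $B_{1/2}(q)$, with $\zeta_2=1$ near zero. This gives $|\int\zeta_1(F_1-F_2)\de z|\le C\kappa(p)$. Let $\zeta_1$ be a fixed radial bump, and then this bump multiplied by $z_1$ and by $z_2$. We find that the coefficients of $F_1-F_2$ are $O(\kappa(p))$, and hence $\theta_{i+1}=\theta_i-2+O(\kappa(p))$ on $B_{20}(p)$.

Thus there is $\theta\in\A$ with $\theta_i=\theta-2i-1+O(\kappa(p))$ for all the planes within distance $10$ of $p$. The conclusion follows from \eqref{bprime}.
\end{proof}

\section{Formation of terraces}\label{sec:terraces}

\subsection{Counting the layers}
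The function $\beta\circ\theta$ determines $\theta\in\A$ up to the \emph{orbit} $[\theta]:=\{\pm\theta+4l:\ l\in\Z\}$. Let
\[
d_p(\theta,\theta'):=|\theta(p)-\theta'(p)|+|\nabla\theta-\nabla\theta'| .
\]
Distinct elements of an orbit are at distance at least $2$, and $d_q\le2d_p$ if $|p-q|\le1$. Moreover, if the norm on the right-hand side is small enough, then
\begin{equation}\label{orbit}
\min_{\theta''\in[\theta']}d_p(\theta,\theta'')\le C\|\beta\circ\theta-\beta\circ\theta'\|_{L^1(B_3(p))} .
\end{equation}
Indeed, the space of orbits is compact and $\beta\circ\theta|_{B_3(p)}$ determines $[\theta]$, so some $\theta''\in[\theta']$ is close to $\theta$. One interface of $\beta\circ\theta$ passes within distance $1$ of $p$. The region of $B_3(p)$ between it and the corresponding interface of $\beta\circ\theta''$ has volume at least $c\,d_p(\theta,\theta'')$.

We attach an orbit to every point $p=(x',j)$ with $x'$ tame and $j\in\Z$.
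\begin{itemize}
\item If $|j|\le\bar h(x')-25$, we call $p$ a \emph{bulk point} and take the orbit given by Proposition~\ref{prop:quant}.
\item If $\pm j>\bar h(x')-25$, we take $[x_3\mp\bar h(x')]$.
\end{itemize}
Two such points are \emph{adjacent} if they are of the form $(x',j),(x',j+1)$, or of the form $(x',j),(z',j)$ with $|x'-z'|\le1$. For $\e_0$ and $\eta_0$ small, the orbits at adjacent points $p,q$ are at $d_p$-distance at most $1/100$. For two bulk points this follows from Proposition~\ref{prop:quant}, \eqref{kappa} and \eqref{orbit}. In the other cases we use in addition \eqref{lip} and the last part of Proposition~\ref{prop:soft}(i).

We now choose a representative $\theta_p$ of each orbit. For $j>\bar h(x')-25$ let $\theta_{(x',j)}:=x_3-\bar h(x')$. Going down the column, let $\theta_{(x',j)}$ be the unique representative within $1/100$ of $\theta_{(x',j+1)}$. Then there is an integer $N(x')$ such that
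\begin{equation}\label{defN}
\theta_{(x',j)}=\pm\bigl(x_3+\bar h(x')\bigr)-4N(x')\qquad\text{for all }j<25-\bar h(x'),
\end{equation}
with a sign independent of $j$. For the stack $U_k$ one finds $N=k$.

\begin{lemma}\label{lem:count}
If $x',z'$ are tame and $|x'-z'|\le1$, then $N(x')=N(z')$. For adjacent bulk points $p,q$,
\begin{equation}\label{adj}
d_p(\theta_p,\theta_q)\le C\bigl(\kappa(p)+\kappa(q)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We claim that $d_{(x',j)}(\theta_{(x',j)},\theta_{(z',j)})\le1/100$ for all $j$. For large $j$ this follows from \eqref{lip}. If it holds for $j+1$, then the distance at level $j$ is less than $1$ by the triangle inequality. So $\theta_{(z',j)}$ is the element of its orbit nearest to $\theta_{(x',j)}$, and the claim holds for $j$.

Taking $j$ very negative, and comparing first the gradients and then the values in \eqref{defN}, we get $N(x')=N(z')$. Since at adjacent points the chosen representatives are the nearest ones, \eqref{adj} follows from \eqref{orbit} and Proposition~\ref{prop:quant}.
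\end{proof}

We next compare $N$ with the height. For large $T$ set
\begin{gather*}
K:=(\log T)^{3/2},\qquad\rho:=\lceil T^{2/5}\rceil,\qquad M:=T^{1/4},\\
m^*(x'):=m_{R_0+1}(x')+\frac1\rho\sum_{\alpha=1}^2\sum_{i=1}^\rho m(x'+ie_\alpha).
\end{gather*}
By \eqref{mint}, $\int_{\T_L}m^*\le C\E(u)$ with $C$ independent of $T$. A point $x'$ is called \emph{$T$-regular} if $T\le\bar h(x')\le2T$ and $m^*(x')\le K/T$.

\begin{proposition}\label{prop:tall}
If $T$ is large enough, every $T$-regular point $x'$ is tame and satisfies $|\bar h(x')-2N(x')|\le M/3$.
\end{proposition}

\begin{proof}
Below $o(1)$ refers to $T\to\infty$ and is uniform in $u$, $L$ and $x'$. Note that $e^{C\sqrt K}=T^{o(1)}$.

\step{Step 1: setting.} Let $x'_{\alpha,i}:=x'+ie_\alpha$ for $0\le i\le\rho$. We have $m(x'_{\alpha,i})\le\rho K/T=o(1)$. By \eqref{lip} and the Cauchy--Schwarz inequality,
\[
|\bar h(x'_{\alpha,i})-\bar h(x')|\le C\rho\sqrt{K/T}=o(1).
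\]
So all these points are tame. With $J:=\lfloor\bar h(x')\rfloor-27$, all the points $(x'_{\alpha,i},j)$ with $|j|\le J$ are bulk points. For $|j|\le J$ set
\[
a_j:=\kappa(x',j)+\frac1\rho\sum_{\alpha=1}^2\sum_{i=1}^\rho\kappa(x'_{\alpha,i},j).
\]
By \eqref{kappa}, and since $J\le2T$,
\begin{equation}\label{aj}
\sum_ja_j^2\le CK/T,\qquad\sum_ja_j\le C\sqrt K .
\end{equation}
Define the phase $\Theta_j(z'):=\theta_{(z',j)}(z',j)$ and the normal $\nu_j(z'):=\nabla\theta_{(z',j)}$. Write $\nu_j:=\nu_j(x')$, and let $t_j:=|\nu_j-e_3|$ be the tilt. The levels $\pm J$ are at most four steps away from points that are not bulk points. Hence
\begin{equation}\label{ends}
|\Theta_J(x'_{\alpha,i})|\le C,\qquad t_J\le\tfrac1{10},\qquad|\Theta_{-J}(x')+4N(x')|\le C .
\end{equation}

\step{Step 2: horizontal and vertical increments.} Summing \eqref{adj} along horizontal segments gives
\begin{equation}\label{hor}
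|\nu_j(x'_{\alpha,i})-\nu_j|\le C\rho a_j,\qquad
|\Theta_j(x'_{\alpha,i})-\Theta_j(x')-i\,\nu_j\cdot e_\alpha|\le C\rho^2a_j .
\end{equation}
Consider the averaged difference quotients
\[
Z^\alpha_j:=\frac1{\rho^2}\sum_{i=1}^\rho\bigl(\Theta_j(x'_{\alpha,i})-\Theta_j(x')\bigr),\qquad Z_j:=|Z_j^1|+|Z_j^2| .
\]
By \eqref{hor}, $Z_j^\alpha=\frac{\rho+1}{2\rho}\,\nu_j\cdot e_\alpha+O(\rho a_j)$. Therefore
\begin{equation}\label{tilt}
t_j\le C(Z_j+\rho a_j)\qquad\text{provided that }\nu_j\cdot e_3\ge0 .
\end{equation}
In the vertical direction, \eqref{adj} gives for $z'=x'_{\alpha,i}$
\begin{equation}\label{ver}
\Theta_{j+1}(z')-\Theta_j(z')=\nu_{j+1}(z')\cdot e_3+O\bigl(\kappa(z',j)+\kappa(z',j+1)\bigr).
\end{equation}
Any two unit vectors satisfy $|(\tilde\nu-\nu)\cdot e_3|\le|\nu-e_3||\tilde\nu-\nu|+\frac12|\tilde\nu-\nu|^2$. Subtract \eqref{ver} at $x'$ from \eqref{ver} at $x'_{\alpha,i}$, sum over $i$, and use the first inequality in \eqref{hor}. This yields
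\begin{equation}\label{gron}
Z_j\le Z_{j+1}+C\Bigl(t_{j+1}a_{j+1}+\rho a_{j+1}^2+\frac{a_j+a_{j+1}}\rho\Bigr).
\end{equation}

\step{Step 3: the tilt stays small.} We show by downward induction that $t_j\le\frac1{10}$ for all $|j|\le J$. This holds for $j=J$, and $Z_J\le C/\rho$ by \eqref{ends}. Assume that it holds for all the indices larger than $j$. Then \eqref{tilt} can be inserted in \eqref{gron} for these indices. The discrete Gronwall lemma and \eqref{aj} give
\[
Z_j\le Ce^{C\sqrt K}\Bigl(\frac1\rho+\frac{\rho K}T+\frac{\sqrt K}\rho\Bigr)\le T^{-2/5+o(1)} .
\]
Since $|\nu_j-\nu_{j+1}|\le1/100$, we have $\nu_j\cdot e_3\ge0$. Thus \eqref{tilt} and \eqref{aj} give $t_j\le T^{-1/10+o(1)}$, which closes the induction.

\step{Step 4: conclusion.} By \eqref{tilt}, \eqref{aj} and Step~3,
\[
\sum_{|j|\le J}t_j^2\le T^{1-4/5+o(1)}+C\rho^2K/T\le T^{1/5+o(1)} .
\]
Sum \eqref{ver} at $z'=x'$ over $-J\le j<J$, and use $\nu_j\cdot e_3=1-t_j^2/2$. We obtain
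\[
|\Theta_J(x')-\Theta_{-J}(x')-2J|\le T^{1/5+o(1)} .
\]
By \eqref{ends} and the choice of $J$, this means that $|4N(x')-2\bar h(x')|\le T^{1/5+o(1)}$.
\end{proof}

\subsection{Absence of mounds}

\begin{proposition}\label{prop:tail}
For every $\Lambda>0$ there is $T_0$ with the following property. If $\E(u)\le\Lambda L$, $|\Omega_u|\le\Lambda L^2$ and $T\ge T_0$, then
\begin{equation}\label{tail}
|\{\bar h\ge2T\}|\le\frac{C\E(u)^2}{T(\log T)^{3/2}},\qquad
\int_{\{\bar h\ge2T\}}\bar h\de x'\le\frac{C\E(u)^2}{(\log T)^{1/2}},
\end{equation}
where the sets are taken in $\T_L$. If moreover $u$ does not depend on $x_2$, then $\bar h<2T_0$ everywhere.
\end{proposition}

\begin{proof}
\step{Step 1: the cost of climbing by $3M$.} Let $I\subset\R^2$ be a segment along which $\bar h$ passes from $a$ to $a+3M$ without leaving $[a,a+3M]\subset[T,2T]$. We claim that
\begin{equation}\label{climb}
\int_Im^*\de\Ha^1\ge cM\sqrt{K/T}.
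\end{equation}

At the points of $I$ that are not $T$-regular we have $m^*>K/T$. By \eqref{lip}, the slope of $\bar h$ at such a point is at most $C(\sqrt{m^*}+m^*)\le C\sqrt{T/K}\,m^*$. Hence \eqref{climb} holds if no $T$-regular point of $I$ has height in $[a,a+M]$. It also holds if none has height in $[a+2M,a+3M]$.

In the remaining case $I$ contains two $T$-regular points whose heights differ by at least $M$. By \eqref{lip} they are more than $1$ apart, and by Proposition~\ref{prop:tall} they have different values of $N$. By Lemma~\ref{lem:count}, some point $z'$ between them is not tame, so that $m(z')>\eta_0$. Then $m^*\ge m_{R_0+1}>\eta_0$ on $B_1'(z')$, and $\int_Im^*\ge\eta_0$. Since $M\sqrt{K/T}\to0$ as $T\to\infty$, \eqref{climb} follows.

\step{Step 2: slicing.} For $\alpha=1,2$, let $Y_\alpha$ be the set of closed lines of $\T_L$ parallel to $e_\alpha$ on which the range of $\bar h$ contains $[T,\frac32T]$ or $[\frac32T,2T]$. We identify $Y_\alpha$ with a subset of $\R/L\Z$. Each of these lines contains at least $cT/M$ non-overlapping segments as in Step~1, so the integral of $m^*$ over it is at least $c\sqrt{TK}$. By Fubini's theorem,
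\[
|Y_\alpha|\le\frac{C\E(u)}{\sqrt{TK}}<\frac L2
\]
if $T_0$ is large. We may also assume that $|\{\bar h\le T\}|\ge L^2/2$, by Chebyshev's inequality.

Suppose that a line parallel to $e_1$ meets $\{\bar h\ge2T\}$ and does not belong to $Y_1$. Then $\bar h>\frac32T$ on the whole line. Every line parallel to $e_2$ crosses it, so $\bar h>T$ on all such lines outside $Y_2$. This gives $|\{\bar h\le T\}|\le L|Y_2|<L^2/2$, a contradiction. The same argument applies with the directions exchanged.

Therefore every point of $\{\bar h\ge2T\}$ lies both on a line of $Y_1$ and on a line of $Y_2$. Hence $|\{\bar h\ge2T\}|\le|Y_1||Y_2|$, which is the first inequality in \eqref{tail}. The second follows by summing over the levels $2^iT$, $i\ge0$. If $u$ does not depend on $x_2$, then $Y_2$ is empty, and so is $\{\bar h\ge2T\}$.
\end{proof}

\subsection{Proofs of the main results}
We record a consequence of Proposition~\ref{prop:soft}(ii). Suppose that $u_j\in\X_{L_j}$ have mean thickness $H$ and that $\E(u_j)=o(L_j^2)$. By \eqref{mint}, for each $\e>0$ the set $\{m_{R(\e)}>\eta(\e)\}$ has area $o(L_j^2)$, while $|\{\bar h_j>1/\e\}|\le\e HL_j^2$. Hence there are measurable functions $k_j:\T_1\to\K$ such that
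\begin{equation}\label{meas}
|\bar h_j(L_jx')-2k_j(x')|+\|u_j-U_{k_j(x')}\|_{L^1(B_1'(L_jx')\times(0,\infty))}\to0\quad\text{in measure on }\T_1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in statement 1 follows from Proposition~\ref{prop:upper}. Let now $u_j$ be any sequence with mean thickness $H$ and $\E(u_j)\le\Lambda L_j$.

\step{Step 1: compactness of the heights.} Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing and Lipschitz, with $\Phi(t)=2k$ whenever $k\in\K$ and $|t-2k|\le\frac12$. For $T\ge1$ let $\Phi_T:=\min\{\Phi,T\}$. Almost everywhere on $\{\nabla(\Phi_T\circ\bar h_j)\ne0\}$ we have $\bar h_j\le T+4$ and $\operatorname{dist}(\bar h_j,2\K)\ge\frac12$.

Apply Proposition~\ref{prop:soft}(ii) with $\e=1/(T+4)$. It shows that $m_{R(\e)}>\eta(\e)$ at those points, and then $|\nabla\bar h_j|\le C_Tm_{R(\e)}$ there by \eqref{lip}. By \eqref{mint},
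\begin{equation}\label{bv}
\int_{\T_1}\bigl|\nabla\bigl(\Phi_T(\bar h_j(L_jx'))\bigr)\bigr|\de x'\le C_T\frac{\E(u_j)}{L_j}\le C_T\Lambda .
\end{equation}
We use compactness in $BV$, a diagonal argument in $T$, and \eqref{meas}. Along a subsequence, $\bar h_j(L_j\,\cdot)\to2k$ and $k_j\to k$ in measure, for a function $k:\T_1\to\K$ with $\min\{2k,T\}\in BV(\T_1)$ for all $T$. By the coarea formula, each set $\{k=i\}$ has finite perimeter.

By Proposition~\ref{prop:tail}, the functions $\bar h_j(L_j\,\cdot)$ are equi-integrable on $\T_1$. They therefore converge in $L^1$, and $2\int k=H$. This proves statement 3.

\step{Step 2: convergence of the phases.} Let $v_j(x',t):=u_j(L_jx',t)$, $v(x',t):=U_{k(x')}(t)$ and
\[
r_j(x'):=\frac1\pi\int_{B_1'(0)}\int_0^\infty|v_j(x'+z'/L_j,t)-v(x',t)|\de t\de z' .
\]
Since $k_j$ and $k$ are integer valued, \eqref{meas} shows that $r_j\to0$ in measure. Moreover $r_j\le\bar h_j(L_j\,\cdot)+2k$, so that $r_j\to0$ in $L^1(\T_1)$. Finally,
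\[
\|v_j-v\|_{L^1}\le\int_{\T_1}r_j+\sup_{|z'|\le1/L_j}\|v(\cdot+z',\cdot)-v\|_{L^1}\to0,
\]
which is \eqref{conv}.

\step{Step 3: the lower bound and the planar case.} Suppose that $\E(u_j)/L_j\to0$ along some sequence of minimizers. By \eqref{bv}, the limit $k$ is then constant. This gives $H\in2\K$, contrary to the assumption, and statement 1 is proved.

If $n=2$, Proposition~\ref{prop:tail} gives $\bar h_j<2T_0$. The planar excess is bounded, so \eqref{graph} and Proposition~\ref{prop:lower} bound the variation of $h_j$ on intervals of length $2$, uniformly in $j$. Hence the functions $h_j$ are uniformly bounded. The limit $k$ is a bounded, integer-valued $BV$ function of one variable, and so it has finitely many jumps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gravity}]
The gravitational term equals $\frac{g_j}2\int h^2$. Let $\Psi(t):=(t-H_-)(t-H_+)$, and compare $u_j$ with the configuration $u_*$ of Proposition~\ref{prop:upper}. The two have the same volume and $\Psi(h_{u_*})=0$, so that
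\[
\E(u_j)+\frac{g_j}2\int_{\T_{L_j}}\Psi(h_j)\de x'\le CL_j .
\]
Since $\Psi\ge-4$, $g_j\to0$ and $g_jL_j\to\infty$, we deduce that
\[
\E(u_j)=o(L_j^2),\qquad\limsup_{j\to\infty}\int_{\T_1}\Psi(h_j(L_jx'))\de x'\le0 .
\]
Thus \eqref{meas} holds, and the functions $h_j(L_j\,\cdot)$ are bounded in $L^2(\T_1)$. By \eqref{poinc} and \eqref{mint}, $(h_j-\bar h_j)(L_j\,\cdot)\to0$ in $L^1(\T_1)$.

The negative part of $\Psi$ is bounded, Lipschitz, and vanishes on $2\K$. Hence the negative part of $\Psi(h_j(L_j\,\cdot))$ tends to zero in $L^1(\T_1)$, and then so does the positive part. It follows that $k_j\in\{k_-,k_+\}$ outside a set of vanishing measure.

Let $r_j(x')$ be the average over $B_1'(L_jx')$ of the integrand in the statement. By \eqref{meas}, $r_j\to0$ in measure. Since $r_j\le\bar h_j(L_j\,\cdot)+H_+$, which is bounded in $L^2(\T_1)$, we conclude that $\int_{\T_1}r_j\to0$. This is the assertion. The area fractions then follow from the volume constraint.
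\end{proof}

\end{document}
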